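\documentclass[3p,number,times,fleqn,preprint]{elsarticle}

\usepackage{latexsym,amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\DL}{\textsl{DL-Lite}}
\newcommand{\FO}{\textup{FO}(<)}
\newcommand{\FOE}{\textup{FO}(<,\equiv)}
\newcommand{\RPR}{\textup{FO}(\textup{RPR})}
\newcommand{\MSO}{\textup{MSO}(<)}
\newcommand{\ACz}{\ensuremath{\textsc{AC}^0}}
\newcommand{\ACC}{\ensuremath{\textsc{ACC}^0}}
\newcommand{\NCo}{\ensuremath{\textsc{NC}^1}}
\newcommand{\NL}{\textsc{NL}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\lang}{\mathcal L}
\newcommand{\Af}{\mathfrak A}
\newcommand{\Bf}{\mathfrak B}
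\newcommand{\Mf}{\mathfrak M}
\newcommand{\C}{\mathfrak C}
\newcommand{\SA}{\mathfrak S_{\A}}
\newcommand{\q}{\boldsymbol q}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\nm}[1]{\textit{#1}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\tem}{\mathsf{tem}}
\newcommand{\anc}{\mathsf{anc}}

\begin{document}

\begin{frontmatter}

\title{First-Order Rewritability of Temporal Ontology-Mediated Queries\\ over Relational Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ontology-mediated queries (OMQs) over timestamped relational data of arbitrary arity. Ontologies consist of existential rules whose atoms may carry \LTL{} operators interpreted over $(\Z,<)$. Queries may freely nest existential quantifiers over objects with monotone conditions on time, and so include two-sorted conjunctive queries. In this setting, even guarded rules are undecidable. We prove that linear, multi-linear and sticky rules, as well as all their stratified combinations, remain first-order rewritable. Every such OMQ can be rewritten into first-order logic with relational primitive recursion, and so answered in \NCo{} for data complexity. For each class of rules and each of three sets of operators, we determine whether $\FO$ or $\FOE$ is already sufficient. In contrast, the first-order rewritable class of domain-restricted rules becomes \NL-hard.

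We also classify individual OMQs. Answering a Boolean union of conjunctive queries under a sticky temporal ontology is in \ACz{} (precisely when the OMQ is $\FOE$-rewritable), in $\ACC\setminus\ACz$, or \NCo-complete, and one can effectively tell which.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Ontology-mediated query answering lets users query incomplete data through the vocabulary and background knowledge of an ontology. It can be handed over to a relational database system whenever the ontology-mediated query (OMQ) is \emph{first-order rewritable}, that is, its certain answers are computed by a first-order formula evaluated directly over the data.

Artale et al.~\cite{AIJ21} set out to develop this theory for temporal databases, with temporal constructs in both the ontology and the query. They began with a single timeline described in linear temporal logic \LTL{} and identified three target languages: first-order logic $\FO$ with the order on time, its extension $\FOE$ with congruence predicates, and its extension $\RPR$ with relational primitive recursion. Formulas of the first two can be evaluated in \ACz{}, and those of the third in \NCo. The sequel~\cite{JAIR22} lifted these results to the description logic \DL{} and instance queries. This still leaves most relational databases out of reach: predicates have at most two object arguments, axioms cannot join different tuples, and queries are tree-shaped.

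In the atemporal world, all three restrictions are removed by \emph{existential rules}. Linear and multi-linear rules~\cite{CGL12}, sticky rules~\cite{CGP12} and non-recursive rules guarantee FO-rewritability of all conjunctive queries (CQs). It is far from clear that any of this should survive the addition of time. Applying temporal operators to formulas with two free variables is a well-known source of undecidability~\cite{HWZ00}. Guarded and weakly acyclic rules become undecidable~\cite{LNSW23}, and so does $\mathcal{EL}$ with the next-time operator and rigid roles~\cite{BGT25}. Nor is FO-rewritability of the atemporal rules a safeguard: we shall see two domain-restricted rules~\cite{BLMS11} that become \NL-hard once a single diamond is inserted.

In this article, we show that the four classes above do survive, and for a query language that goes well beyond CQs. To illustrate, consider hospital records with patients $p$, wards $w$ and doctors $d$. The following multi-linear rules say that a stay begins on admission, lasts while it is billed, and always involves some doctor:
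\begin{equation*}
\nm{Admit}(p,w)\to\nm{Stay}(p,w),\qquad
\nxt_P\nm{Stay}(p,w)\land\nm{Billed}(p,w)\to\nm{Stay}(p,w),\qquad
\nm{Stay}(p,w)\to\exists d\,\nm{Treats}(d,p,w).
\end{equation*}
On top of them, two sticky rules alert the doctors who have shared a ward with a patient that later tests positive:
\begin{equation*}
\nm{Treats}(d,p',w)\land\nm{Stay}(p,w)\to\nm{Met}(d,p,w),\qquad
\Diamond_P\nm{Met}(d,p,w)\land\nm{Positive}(p)\to\nm{Alert}(d,p,w).
\end{equation*}
We may now ask for the wards in which one and the same doctor, possibly unnamed in the data, is on alert at every moment until the ward is closed, perhaps because of different patients:
\begin{equation*}
\varphi(w,t)~=~\exists d\,\exists s\,\bigl[(t<s)\land\nm{Closed}(w,s)\land\forall t'\,\bigl((t<t'<s)\to\exists p\,\nm{Alert}(d,p,w,t')\bigr)\bigr].
\end{equation*}
In general, our \emph{$\FO$-queries} are built from atoms using existential quantifiers over objects and arbitrary monotone first-order conditions on time, nested in any order. They include two-sorted unions of CQs (UCQs), the monotone queries of~\cite{AIJ21} and the positive instance queries of~\cite{JAIR22}. Our main result is as follows.

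\medskip\noindent
\textbf{Theorem A.} \emph{Let $\TO$ be a stratified temporal ontology, each of whose strata is linear, multi-linear or sticky, and let $\varphi$ be an $\FO$-query. Then the OMQ $(\TO,\varphi)$ is effectively rewritable into the strongest of the languages that Table~\ref{table} assigns to the strata of $\TO$. In particular, answering it is in \NCo{} for data complexity. None of the entries $\FOE$ and $\RPR$ can be replaced by a weaker target language.}

\medskip

\begin{table}[t]
\centering\tabcolsep=12pt
\begin{tabular}{lccc}\toprule
rules & $\Diamond$ & $\Diamond,\Box$ & $\Diamond,\Box,\nxt$\\\midrule
linear & $\FO$ & $\FO$ & $\FOE$\\
multi-linear & $\FO$ & $\RPR$, \NCo-hard & $\RPR$, \NCo-hard\\
sticky & $\FO$ & $\FO$ & $\RPR$, \NCo-hard\\\bottomrule
\end{tabular}
\caption{Rewritability of temporal OMQs over relational data, by the (future and past) operators allowed in rule bodies.}\label{table}
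\end{table}

Thus, the three target languages found for one timeline suffice for all these classes of rules at every arity. In the atemporal theory, rewritability is a closure property: a UCQ mediated by the ontology is equivalent to another UCQ. Theorem~A rests on a temporal counterpart of this property, which holds over infinite structures too and can therefore be applied to one stratum after another.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $\TO$ be a set of rules from a cell of Table~\ref{table}, and let $\lang$ be one of $\FO$, $\FOE$, $\MSO$ that contains the logic in that cell, with $\RPR$ read as monadic second-order logic $\MSO$. Then, for every $\lang$-query $\varphi$, one can compute an $\lang$-query that gives over any structure the same answers as $\varphi$ gives over its canonical model for $\TO$.}

\medskip

The table describes the worst OMQs in each class. For sticky ontologies, we also determine the complexity of every individual UCQ. Call a Boolean query \emph{prenex} if all its object quantifiers stand at the front.

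\medskip\noindent
\textbf{Theorem C.} \emph{Answering any OMQ with a sticky ontology and a prenex query is in \ACz, in $\ACC\setminus\ACz$, or \NCo-complete. It is in \ACz{} iff the OMQ is $\FOE$-rewritable. One can effectively determine which case applies and whether the OMQ is $\FO$-rewritable. For arbitrary $\FO$-queries, both $\FO$- and $\FOE$-rewritability are undecidable.}

\medskip

The article is organised as follows. Section~\ref{sec:defs} defines ontologies, queries and canonical models, and Section~\ref{sec:time} proves two lemmas that only concern the timeline. In Section~\ref{sec:patterns}, we reduce CQs under sticky rules to propositional temporal reasoning. In Section~\ref{sec:ancestry}, we extend this to arbitrary queries by showing that only a bounded part of the history of an anonymous object matters. Section~\ref{sec:ml} compiles multi-linear rules into a sequence of sticky rule sets, completing the proof of Theorem~B. Theorems~A and~C are proved in Sections~\ref{sec:main} and~\ref{sec:single}.

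\subsection{Related Work}

The closest results are Theorems~C and~D of~\cite{JAIR22}: positive instance queries are $\FOE$-rewritable under core temporal \DL{} ontologies with $\nxt$, and $\RPR$-rewritable under Horn ones with $\Box$ and $\nxt$. Apart from axioms with an empty left-hand side, these ontologies become linear and, respectively, multi-linear once the concepts $\exists R$ are given names. Theorem~A extends both results to arbitrary arity and to our queries. Two-sorted CQs were shown to be $\FO$-rewritable for a temporal \DL{} with diamonds in~\cite{TQL}; this is the first column of Table~\ref{table} restricted to a description logic. Rewritability of temporal queries under atemporal ontologies is studied in~\cite{BLT15}.

For rules of arbitrary arity, temporal datalog is already \textsc{PSpace}-complete for data complexity~\cite{CI88}. With existential quantifiers, decidability has been obtained by imposing acyclicity conditions, in~\cite{LNSW23} together with a modified semantics of value invention; see also~\cite{UKE22}. We are not aware of an earlier rewritability result for rules that combine arbitrary arity, temporal operators on tuples and recursive value invention. Deciding rewritability of individual OMQs was investigated for one timeline in~\cite{KRSZ23} and for linear monadic datalog with \LTL{} operators in~\cite{AGRZ25}.

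We build on several known ideas. That non-joined arguments of sticky rules can be replaced by a `don't care' symbol comes from the atemporal analysis in~\cite{CGP12}; our formulation of stickiness follows~\cite{GM17}. Guessing the points at which boxed formulas change their value is borrowed from~\cite{AIJ21}, and the shortcuts of Section~\ref{sec:ml} generalise the connecting axioms of~\cite{JAIR22}. We require temporal conditions in queries to be monotone rather than syntactically positive because the two notions differ on words~\cite{Kup21}. Accordingly, we do not use the syntactic characterisation of monotone formulas stated in~\cite{AIJ21}.

\section{Temporal Rules and Ontology-Mediated Queries}\label{sec:defs}

\subsection{Ontologies}

Every predicate has a number of object arguments, its \emph{arity}, which may be $0$. A \emph{fact} takes the form $P(\vv a,n)$ with a tuple $\vv a$ of objects and a timestamp $n\in\Z$. A \emph{structure} $\Af$ is a nonempty set $\dom(\Af)$ of objects together with a set of facts about them; both may be infinite. A \emph{homomorphism} is a map on objects that preserves facts, leaving timestamps unchanged.

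An \emph{atom} takes the form $P(\vv x)$ with object variables $\vv x$. A \emph{temporal atom} is an atom, possibly prefixed by one of $\nxt_F$, $\nxt_P$ (at the next or previous moment), $\Diamond_F$, $\Diamond_P$ (at some later or earlier moment), $\Box_F$, $\Box_P$ (at all later or earlier moments). A \emph{rule} takes the form
\begin{equation}\label{rule}
C_1\land\dots\land C_k~\to~\exists z\,\alpha,
\end{equation}
where $k\ge1$, the $C_i$ are temporal atoms and $\alpha$ is an atom. The quantifier may be absent. If it is present, then $z$ occurs once in $\alpha$ and not in the body. All other variables of $\alpha$ occur in the body. A \emph{constraint} has $\bot$ as its head instead. An \emph{ontology} is a finite set of rules and constraints. A structure is its \emph{model} if these hold at all moments and for all values of the variables; the witness for $z$ may depend on the moment. Nested operators, `until' and `since' in bodies, $\nxt$ and $\Box$ in heads, and several existential variables can be expressed with the help of fresh predicates in the usual way.

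A variable is \emph{joined} in a rule if it occurs in the body more than once or in the scope of $\Box_F$ or $\Box_P$. A finite set of rules is
\begin{description}\itemsep=0pt
\item[\rm\emph{linear}] if every body consists of one temporal atom;
\item[\rm\emph{multi-linear}] if, in every body, all temporal atoms have the same set of variables;
\item[\rm\emph{sticky}] if some argument positions of predicates can be declared sticky in such a way that, in every rule, each variable that is joined or occurs in the body at a sticky position also occurs in the head at a sticky position.
\end{description}
No restrictions are placed on constraints. An ontology is \emph{stratified} with strata $\TO_1,\dots,\TO_m$ if these sets partition its rules and no head predicate of $\TO_j$ occurs in a body in $\TO_i$ for $i<j$. Non-recursive ontologies are covered, since any rule splits into a sticky one, whose head is a fresh predicate on all the body variables, followed by a linear one.

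In proofs, we need more general diamonds. A set $S\subseteq\Z$ is \emph{periodic} if it is a finite union of sets $a+b\N$ with $a,b\in\Z$. We let $\Diamond^S\alpha$ be true at $n$ iff $\alpha$ is true at $n-d$ for some $d\in S$, and call $S$ a \emph{shift set}. Atoms with no operator, with $\nxt$ and with $\Diamond$ are special cases. From now on, rules may use any periodic shift sets, with the same definitions of the three classes. A \emph{ray} is an upward or downward closed subset of $\Z$ (so $\emptyset$ and $\Z$ are rays). A set is \emph{plain} if it is a union of rays and possibly $\{0\}$. The shift sets of rules without $\nxt$ are plain.

We use two classical facts. First, if the edges of a finite graph are labelled by periodic sets, then the set of sums along the paths between two given vertices is effectively periodic~\cite{ES69}. Second, every subset of $\Z$ that is definable in $\MSO$ with the parameter $0$ is effectively periodic~\cite{Buchi62}.

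\subsection{Ontology-Mediated Queries}

Let $\lang$ be one of $\FO$, $\FOE$, $\MSO$, in increasing order of strength, interpreted over $\Z$. Here, $\equiv$ stands for the binary predicates $t\equiv t'\pmod m$. An \emph{$\lang$-connective} is an $\lang$-formula $\theta(Y_1,\dots,Y_m;\vv t)$, $m\ge0$, with unary predicates $Y_i$ and free variables $\vv t$, whose truth over $\Z$ is preserved when the $Y_i$ are enlarged. \emph{$\lang$-queries} are given by the grammar
\begin{equation*}
\varphi\ \ ::=\ \ P(\vv x,t)\ \ \mid\ \ x=y\ \ \mid\ \ \exists x\,\varphi\ \ \mid\ \ \theta(\lambda s.\varphi_1,\dots,\lambda s.\varphi_m;\vv t),
\end{equation*}
where $x,y$ range over objects and $s,t$ over $\Z$. In the last case, $Y_i$ is interpreted as the set of those $s$ for which $\varphi_i$ holds; the $\varphi_i$ may have other free variables of both sorts. Conjunction, disjunction, $\exists t$, $\forall t$, comparisons of time points and all the standard \LTL{} operators are $\FO$-connectives. A straightforward induction shows that queries are preserved under homomorphisms.

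A \emph{data instance} $\A$ is a finite structure with a set $\ind(\A)$ of objects, together with an interval $\tem(\A)=[0,m]$ containing all its timestamps. An \emph{OMQ} is a pair $\q=(\TO,\varphi(\vv x,\vv t))$ of an ontology and a query. Its \emph{certain answers} over $\A$ are the tuples $(\vv a,\vv n)$ from $\ind(\A)$ and $\tem(\A)$ such that $\varphi(\vv a,\vv n)$ holds in every model of $\TO$ containing $\A$. Denote by $\SA$ the finite two-sorted first-order structure with the domains $\ind(\A)$ and $\tem(\A)$, the order $<$ on the latter and the facts of $\A$. A \emph{rewriting} of $\q$ is a formula that defines the certain answers in $\SA$, for every $\A$.

As in~\cite{AIJ21,JAIR22}, rewritings are two-sorted formulas of $\FO$, $\FOE$ or $\RPR$. The last of these allows simultaneous recursive definitions of relations $Q_i(\vv z,t)$ in terms of the $Q_j(\vv z,t-1)$, with parameters $\vv z$ and with all $Q_j(\vv z,-1)$ false. Its formulas can be evaluated in \NCo{}~\cite{CL90}. We call $\FO$, $\FOE$ and $\RPR$ the \emph{target languages} of $\FO$, $\FOE$ and $\MSO$, respectively.

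\subsection{Canonical Models}

Let $\TO$ be a set of rules and $\Af$ a structure. An \emph{application} is a triple consisting of a rule, values for its body variables and a moment at which the body is true. Starting from $\Af$, we perform applications one at a time, for transfinitely many steps, until each available application has been performed once. An application adds the head of its rule. If the rule has an existential quantifier, then the witness is a new object $d$, called a \emph{null} and identified with the application; the added fact is the \emph{creation fact} $\gamma_d$ of $d$. The resulting structure $\C_\TO(\Af)$ is the \emph{canonical model}. It is a model of $\TO$, and it is \emph{universal}: every homomorphism from $\Af$ to a model of $\TO$ extends to $\C_\TO(\Af)$. Two structures are \emph{equivalent over $\Af$} if there are homomorphisms between them in both directions that fix $\dom(\Af)$. Such structures satisfy the same queries at objects of $\Af$.

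The order of creation is a well-order on nulls, so we may speak of older and younger ones. For each fact outside $\Af$, we fix the application that first added it and its \emph{premises}: one fact for each $\Diamond^S$-atom of the body and infinitely many for each $\Box$-atom. This gives every fact a well-founded \emph{derivation}. A null $d$ occurring in a fact other than $\gamma_d$ also occurs in one of its premises. Hence $\gamma_d$ belongs to the derivation of every fact containing $d$.

\begin{definition}\em
A set $\TO$ of rules is \emph{$\lang$-eliminable} if, for every $\lang$-query $\varphi(\vv x,\vv t)$, one can compute an $\lang$-query $\varphi^\TO(\vv x,\vv t)$ such that, for all structures $\Af$, all $\vv a$ in $\dom(\Af)$ and all $\vv n$ in $\Z$,
\begin{equation}\label{elim}
\C_\TO(\Af)\models\varphi(\vv a,\vv n)\quad\text{iff}\quad\Af\models\varphi^\TO(\vv a,\vv n).
\end{equation}
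\end{definition}

\section{Connectives on the Timeline: Closures and the Active Domain}\label{sec:time}

For a set $\TO$ of rules, let $\lang_\TO$ be $\FO$ if all its shift sets are plain. Otherwise, let $\lang_\TO$ be $\FOE$ if $\TO$ is linear, and $\MSO$ if it is not.

A \emph{propositional program} $\Pi$ is a set of rules over predicates of arity $0$. The \emph{$\Pi$-closure} of a family $\vv Y$ of sets $Y_\pi\subseteq\Z$, one for each predicate $\pi$, is the least model of $\Pi$ containing $\vv Y$. It is monotone in $\vv Y$. We need to define it for inputs that may be infinite.

\begin{lemma}\label{closure}
For every finite propositional program $\Pi$ and predicate $\pi$, the condition `$\pi$ holds at $t$ in the $\Pi$-closure of $\vv Y$' is effectively an $\lang_\Pi$-connective.
\end{lemma}
\begin{proof}
In $\MSO$, we say that $\pi$ holds at $t$ in all models of $\Pi$ containing $\vv Y$. Consider the other two cases. If all shift sets are plain, we split the rules so that every shift set is $\{0\}$ or a ray, and call the $\Box$-atoms and the $\Diamond^S$-atoms with a ray $S$ \emph{special}. In the remaining linear case, only the $\Box$-atoms are special. In any interpretation, a special atom holds on a ray.

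Let $\vv R$ assign a ray to each special atom. Denote by $\vv X(\vv R)$ the closure of $\vv Y$ under the program in which the special atoms are interpreted by the fixed sets $\vv R$. In the plain case, $\vv X(\vv R)$ is computed at each moment by a Boolean formula from $\vv Y$ and $\vv R$. In the linear case, each of its components is a finite union of sets $W+T$, where $W$ is a member of $\vv Y$ or $\vv R$ and $T$ is a set of sums along paths, and so periodic. In either case, $\vv X(\vv R)$ is $\lang_\Pi$-definable from $\vv Y$ and the endpoints of the rays.

Let $\vv X^*$ be the $\Pi$-closure of $\vv Y$, and $\vv R^*$ the extensions of the special atoms in it. Then $\vv X(\vv R^*)\subseteq\vv X^*$. By monotonicity, the extensions of the special atoms in $\vv X(\vv R^*)$ are contained in $\vv R^*$. So $\vv X(\vv R^*)$ is a model of $\Pi$ and equals $\vv X^*$. Therefore, $\vv X^*$ is the intersection of those $\vv X(\vv R)$ that are models of $\Pi$. This can be expressed with first-order quantifiers over endpoints.\qed
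\end{proof}

Queries quantify over the whole of $\Z$, whereas rewritings only see $\tem(\A)$. The next lemma bridges this gap.

\begin{lemma}\label{active}
For every $\lang$-query $\varphi(\vv x,\vv t)$, one can compute a formula $Q(\vv x,\vv t)$ of the target language of $\lang$ such that $\A\models\varphi(\vv a,\vv n)$ iff $\SA\models Q(\vv a,\vv n)$, for all data instances $\A$ and all $\vv a$, $\vv n$ from $\ind(\A)$ and $\tem(\A)$. For $\lang=\MSO$, one can also take $Q$ to be a two-sorted formula with quantifiers over sets of time points.
\end{lemma}
\begin{proof}
Split $\Z$ into the \emph{past} $(-\infty,0)$, the \emph{present} $\tem(\A)$ and the remaining \emph{future}. A past or future formula is an $\lang$-formula about the bare order on that part, whose isomorphism type does not depend on $\A$. Present formulas are evaluated in $\SA$. They are built from atoms using the Booleans, $\exists x$, and the construct $\theta(\lambda s.Q_1,\dots,\lambda s.Q_m;\vv t)$ with any $\lang$-formula $\theta$ over $\tem(\A)$. We show by induction that, for each distribution of its free time variables among the three parts, a query is equivalent to a Boolean combination of past, present and future formulas.

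An atom is false unless its time variable lies in the present. For $\exists x$, we pass to disjunctive normal form and move the quantifier to the present formulas. Consider $\theta(\lambda s.\varphi_1,\dots,\lambda s.\varphi_m;\vv t)$. Apply the induction hypothesis to each $\varphi_i$ for each of the three locations of $s$, and distinguish cases according to the truth-values of the resulting constituents that do not contain $s$. In each case, the restriction of $\lambda s.\varphi_i$ to any of the three parts is defined by a formula of that part. By the composition theorem for ordered sums~\cite{Shelah75,Libkin04}, $\theta$ is effectively equivalent to a Boolean combination of $\lang$-formulas about the three labelled parts. (A congruence between points of different parts is determined by their distances to the borders and the length of the present, taken modulo $m$; each of these is definable within one part.) Substituting the definitions of the labels completes the induction.

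If all of $\vv t$ lie in the present, then the past and future formulas are sentences with fixed, computable truth-values, and we are left with a present formula. For $\FO$ and $\FOE$, it is first-order. For $\MSO$, each $\theta$ can be evaluated by a deterministic finite automaton reading the word whose letter at $s$ records the truth-values of the $Q_i$ and which of the variables in $\vv t$ equal $s$. The run of this automaton is defined by relational primitive recursion, with one relation per state.\qed
\end{proof}

\section{Sticky Rules and Conjunctive Queries: Patterns}\label{sec:patterns}

Throughout this section and the next, $\TO$ is a sticky set of rules, $\lang$ contains $\lang_\TO$, and $\C=\C_\TO(\Af)$ for a structure $\Af$.

Let $V$ be a set of \emph{names} and $*$ a symbol outside it. A \emph{$V$-pattern} $P[\vv w]$ is a predicate $P$ with arguments from $V\cup\{*\}$; we treat it as a new predicate of arity $0$. Given a structure $\Mf$ and a map $g\colon V\to\dom(\Mf)$, a \emph{timed pattern} $(P[\vv w],n)$ is \emph{true under $g$} if $\Mf$ has a fact $P(\vv c,n)$ with $c_i=g(w_i)$ whenever $w_i\ne *$.

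The propositional program $\Pi_V$ is obtained as follows. Take any rule of $\TO$ and any map $\sigma$ from its variables to $V\cup\{*\}$ that sends the joined variables to $V$ and the existential variable to $*$. Then replace each atom $P(\vv x)$ by $P[\sigma(\vv x)]$, keeping the operators and dropping the quantifier. If $V$ is finite, then so is $\Pi_V$, and $\lang$ contains $\lang_{\Pi_V}$.

For $V\subseteq\dom(\C)$ and a fact $\delta$ of $\C$, let $\delta|V$ be the timed pattern obtained by replacing the objects outside $V$ with $*$. For a null $d\in V$, let $\gamma^*_d|V$ be $\gamma_d|V$ with the only occurrence of $d$ also replaced by $*$. Finally, let $J(\delta)$ be the set of all values taken by joined variables in the applications of the derivation of $\delta$.

\begin{lemma}\label{patterns}
\begin{description}\itemsep=0pt
\item[\rm(\emph{i})] All objects in $J(\delta)$ occur in $\delta$. If a null $d$ occurs in $\delta$, then $J(\gamma_d)\subseteq J(\delta)$.
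\item[\rm(\emph{ii})] If $\Mf$ is a model of $\TO$ and $g\colon V\to\dom(\Mf)$, then the timed patterns true under $g$ form a model of $\Pi_V$.
\item[\rm(\emph{iii})] If $J(\delta)\subseteq V$, then $\delta|V$ is in the $\Pi_V$-closure of the timed patterns $\varepsilon|V$, for facts $\varepsilon$ of $\Af$, and $\gamma_e|V$, for nulls $e\in V$. If $d\in V$ is a null with $J(\gamma_d)\subseteq V$, then the same holds for $\gamma_d^*|V$, using only the nulls $e$ older than $d$.
\end{description}
\end{lemma}
\begin{proof}
(\emph{i}) The value of a joined variable occurs in the conclusion of the application at a sticky position. By stickiness, it then occurs at a sticky position of every fact on the path to $\delta$. The second claim holds because $\gamma_d$ is in the derivation of $\delta$.

(\emph{ii}) Suppose the body of the rule of $\Pi_V$ given by $\sigma$ is true under $g$ at $n$. A body variable sent to $*$ occurs only once and not under a box. So we can choose values for all such variables independently, making the body of the original rule true at $n$ with the other variables $x$ evaluated as $g(\sigma(x))$. Its head then holds in $\Mf$, which makes the head pattern true.

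(\emph{iii}) We use induction on the derivation. Given an application, replace the values outside $V$ by $*$. As the joined variables have values in $V$, this gives a rule of $\Pi_V$ whose body follows from the patterns of the premises. Its head is the pattern of the conclusion, unless the application creates a null $e\in V$. In that case, the head is $\gamma_e^*|V$, while $\gamma_e|V$ is among the assumptions. The derivations of the premises of $\gamma_d$ only contain creation facts of nulls older than $d$, which gives the second claim.\qed
\end{proof}

Thus, propositional reasoning accounts for everything except the moments at which named nulls are created. These can be guessed.

\begin{lemma}\label{cq}
Let $\kappa(\vv u,\vv v,\vv s)$ be a conjunction of atoms $P(\vv w,s)$, with object variables among $\vv u,\vv v$ and time variables among $\vv s$, in which every variable of $\vv v$ occurs. One can compute an $\lang$-query $\varphi^\TO$ satisfying~\eqref{elim} for $\varphi(\vv u,\vv s)=\exists\vv v\,\kappa$.
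\end{lemma}
\begin{proof}
A \emph{certificate} consists of
\begin{itemize}\itemsep=0pt
\item[--] a set $V$ of at most $|\vv u|+|\vv v|$ names, divided into \emph{data names} $\vv p$ and \emph{null names} $d_1,\dots,d_l$;
\item[--] a map $\nu$ from $\vv u,\vv v$ to $V$ that sends $\vv u$ to data names;
\item[--] $V$-patterns $\pi_1,\dots,\pi_l$ such that $\pi_i$ contains $d_i$ exactly once and no $d_j$ with $j>i$.
\end{itemize}
Up to renaming, there are finitely many certificates. Let $\pi_i^*$ be $\pi_i$ with $d_i$ replaced by $*$. Given a map $g$ from the data names to $\dom(\Af)$ and moments $m_1,\dots,m_l$, let $D_i$ be the $\Pi_V$-closure of $(\pi_1,m_1),\dots,(\pi_i,m_i)$ together with the timed patterns over $\vv p$ and $*$ that are true in $\Af$ under $g$. The certificate is \emph{valid} for values $\vv a,\vv n$ of $\vv u,\vv s$ if $g$ and the $m_i$ can be chosen so that
\begin{equation*}
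g(\nu(\vv u))=\vv a,\qquad (\pi_i^*,m_i)\in D_{i-1}\ \text{ for }1\le i\le l,\qquad (P[\nu(\vv w)],n_j)\in D_l\ \text{ for each atom }P(\vv w,s_j)\text{ of }\kappa.
\end{equation*}
We claim that $\C\models\varphi(\vv a,\vv n)$ iff some certificate is valid for $\vv a,\vv n$.

$(\Leftarrow)$ We extend $g$ to $d_1,\dots,d_l$ in turn, with values in $\C$, making $(\pi_i,m_i)$ true. Suppose this has been done for $d_1,\dots,d_{i-1}$, and give the other null names arbitrary values for the time being. By Lemma~\ref{patterns}~(\emph{ii}), all of $D_{i-1}$ is true under $g$. So a fact of $\C$ witnesses $(\pi_i^*,m_i)$, and we take $g(d_i)$ from the appropriate position of this fact. In the end, all of $D_l$ is true, and so $g\circ\nu$ satisfies $\kappa$.

$(\Rightarrow)$ Let $\nu$ be a satisfying assignment and $V$ its range. The data names are the objects of $\Af$ in $V$, with $g$ the identity. The null names are the nulls in $V$ in the order of creation, and $(\pi_i,m_i)=\gamma_{d_i}|V$. By Lemma~\ref{patterns}~(\emph{i}), $J(\delta)\subseteq V$ for each fact $\delta$ matching an atom of $\kappa$. Since every $d_i$ occurs in such a fact, $J(\gamma_{d_i})\subseteq V$ too. Validity now follows from Lemma~\ref{patterns}~(\emph{iii}).

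It remains to express validity. We quantify over $g(\vv p)$ and the $m_i$ existentially, and express membership in $D_i$ by the connectives of Lemma~\ref{closure}. The argument for a pattern $P[\vv w]$ over $\vv p$ and $*$ is $\lambda s.\exists\vv y\,P(\vv w',s)$, where $\vv w'$ has distinct variables $\vv y$ in place of the stars. The argument for $\pi_j$ with $j\le i$ is $\lambda s.(s=m_j)$, and all other arguments are empty. The query $\varphi^\TO$ is the disjunction of these queries over all certificates.\qed
\end{proof}

\section{From Conjunctive to Arbitrary Queries: Bounded Ancestry}\label{sec:ancestry}

In a query such as $\exists x\,\forall t\,\exists y\,\psi$, the witnesses for $y$ may form an infinite set, and so cannot all be named. Moreover, they may be arbitrarily remote ancestors of the witness for $x$. We show that a bounded part of the history of $x$ is nevertheless enough.

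Let $\Mf$ be a model of $\TO$ and $V\subseteq\dom(\C)$. Call $g\colon V\to\dom(\Mf)$ \emph{faithful} if $\varepsilon|V$ is true under $g$ for all facts $\varepsilon$ of $\Af$, and so is $\gamma_d|V$ for all nulls $d\in V$. Restrictions of faithful maps are faithful. By Lemma~\ref{patterns}, a faithful map preserves every fact of $\C$ whose objects all belong to $V$.

\begin{lemma}\label{extend}
Let $V_0\subseteq V\subseteq\dom(\C)$, where $V\setminus V_0$ is a finite set of nulls. Suppose that, for each $d\in V\setminus V_0$, we have $J(\gamma_d)\subseteq V$ and $d$ does not occur in $\gamma_e$ for any null $e\in V_0$. Then every faithful map $g\colon V_0\to\dom(\Mf)$ extends to a faithful map on $V$.
\end{lemma}
\begin{proof}
For the facts of $\Af$ and the creation facts of nulls in $V_0$, the patterns with respect to $V$ and $V_0$ coincide, and so are true under any extension of $g$. We treat the nulls $d\in V\setminus V_0$ in the order of creation, giving arbitrary values to those not yet treated. When we come to $d$, the pattern $\gamma_e|V$ is true for all older nulls $e\in V$. By Lemma~\ref{patterns}~(\emph{ii}) and~(\emph{iii}), $\gamma_d^*|V$ is true. So we can choose $g(d)$ to make $\gamma_d|V$ true. None of the patterns secured earlier contains $d$.\qed
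\end{proof}

Let $r\ge2$ bound the arities of the predicates in $\TO$. The \emph{parents} of a null $d$ are the other nulls in $\gamma_d$. For $X\subseteq\dom(\C)$, let $\anc_j(X)$ be the set of nulls reachable from the nulls in $X$ in at most $j$ steps from a null to its parent. Then $|\anc_j(\{d\})|\le r^j$. Put $V_j(X)=\dom(\Af)\cup\anc_j(X)$, and define
\begin{equation*}
j_0=0,\qquad j_{k+1}=j_k+r^{j_k+1}+1.
\end{equation*}
The \emph{depth} of a query is the nesting depth of its object quantifiers.

\begin{lemma}\label{transfer}
Let $g\colon V_{j_k}(X)\to\dom(\Mf)$ be faithful and $\varphi$ a query of depth at most $k$. If $\C\models\varphi(\vv c,\vv n)$ for $\vv c$ in $\dom(\Af)\cup X$, then $\Mf\models\varphi(g(\vv c),\vv n)$.
\end{lemma}
\begin{proof}
The proof is by induction on $\varphi$. Atoms and equalities are preserved by $g$, and connectives are monotone. Suppose $\varphi=\exists y\,\psi$ and $e$ is a witness for $y$ in $\C$. Put $j=j_{k-1}$. It suffices to find a faithful map on $V_j(X\cup\{e\})$ that agrees with $g$ on $\dom(\Af)\cup X$.

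Let $E$ consist of the nulls $d\in\anc_j(\{e\})$ and the nulls in $J(\gamma_d)$ for all such $d$. By Lemma~\ref{patterns}~(\emph{i}), $E\subseteq\anc_{j+1}(\{e\})$, and $J(\gamma_d)\subseteq\dom(\Af)\cup E$ for every $d\in E$. The sets
\begin{equation*}
\anc_{i+1}(X)\setminus\anc_i(X),\qquad j\le i<j_k,
\end{equation*}
are pairwise disjoint, and there are $r^{j+1}+1>|E|$ of them. So, for some such $i$, this set is disjoint from $E$. Take $V_0=V_i(X)$ and $V=V_0\cup E$. The parents of nulls in $V_0$ lie in $\anc_{i+1}(X)$, and so none of them is in $V\setminus V_0$. By Lemma~\ref{extend}, the restriction of $g$ to $V_0$ extends to a faithful map on $V$, and $V$ contains $V_j(X\cup\{e\})$.\qed
\end{proof}

We can now eliminate an object quantifier by moving a bounded number of creation facts into the data.

\begin{theorem}\label{sticky}
Every sticky set $\TO$ of rules is $\lang$-eliminable, for any $\lang$ containing $\lang_\TO$.
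\end{theorem}
\begin{proof}
We construct $\varphi^\TO$ by induction on $\varphi$, for all $\Af$ at once. Atoms are covered by Lemma~\ref{cq}, equalities are left unchanged, and for a connective we rewrite its arguments. Let $\varphi=\exists y\,\psi(\vv x,y,\vv t)$ with $\psi$ of depth $k$.

A \emph{template} is a conjunction $\kappa(\vv u,\vv v,\vv s)$ as in Lemma~\ref{cq}, with at most $r^{j_k}$ atoms over the predicates of $\TO$, together with a distinguished variable $y'$ from $\vv u$ or $\vv v$. We assume that all variables other than $y'$ occur in $\kappa$, so there are finitely many templates up to renaming. For $\vv b$ in $\dom(\Af)$ and $\vv m$ in $\Z$, let $\Af'=\Af+\kappa(\vv b,\vv m)$ be $\Af$ extended with the variables $\vv v$ as new objects and with the facts in $\kappa(\vv b,\vv v,\vv m)$. Let $c'$ be the value of $y'$ in $\Af'$. We claim that $\C\models\varphi(\vv a,\vv n)$ iff, for some template and some $\vv b,\vv m$,
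\begin{equation}\label{split}
\C\models\exists\vv v\,\kappa(\vv b,\vv v,\vv m)\qquad\text{and}\qquad\C_\TO(\Af')\models\psi(\vv a,c',\vv n).
\end{equation}

$(\Leftarrow)$ The first condition gives a homomorphism from $\Af'$ to $\C$ fixing $\dom(\Af)$. By universality, it extends to $\C_\TO(\Af')$. The image of $c'$ is a witness for $y$.

$(\Rightarrow)$ Let $c$ be a witness for $y$. If $c\in\dom(\Af)$, take the empty conjunction. Otherwise, let $K=\{\gamma_d\mid d\in\anc_{j_k}(\{c\})\}$. Replace the objects of $\Af$, the nulls and the timestamps in $K$ by variables $\vv u$, $\vv v$ and $\vv s$, respectively, and let $y'$ be the variable for $c$. For the original values $\vv b$ and $\vv m$, the first condition in~\eqref{split} holds, and $\Af'$ can be identified with $\Af\cup K$. The identity map from $V_{j_k}(\{c\})$ to $\C_\TO(\Af')$ is faithful, so the second condition follows from Lemma~\ref{transfer}.

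The first condition in~\eqref{split} is expressed by an $\lang$-query over $\Af$ by Lemma~\ref{cq}. By the induction hypothesis, the second is equivalent to $\Af'\models\psi^\TO(\vv a,c',\vv n)$. We turn this into an $\lang$-query over $\Af$, with additional free variables $\vv u,\vv s$, by the following translation, which keeps track of the variables denoting new objects.
\begin{itemize}\itemsep=0pt
\item[--] An equality with a new object on at least one side is replaced by its truth-value; other equalities are kept.
\item[--] An atom $P(\vv w,t)$ becomes the disjunction of the translations of $(t=s)\land(\vv w=\vv w')$, for the atoms $P(\vv w',s)$ of $\kappa$. If no variable in $\vv w$ denotes a new object, we add $P(\vv w,t)$ as a further disjunct.
\item[--] Connectives are applied to the translations of their arguments.
\item[--] A subquery $\exists w\,\chi$ becomes the disjunction of the translations of $\chi$ in which $w$ denotes a new object and of $\exists w\,\chi'$, where $\chi'$ is the translation in which $w$ denotes an object of $\Af$.
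\end{itemize}
To obtain $\varphi^\TO$, we conjoin the two queries, quantify $\vv u,\vv s$ existentially, and take the disjunction over all templates.\qed
\end{proof}

\section{Multi-Linear Rules: Shortcuts}\label{sec:ml}

Multi-linear rules need not be sticky: a tuple can be used in a conjunction or under a box and then projected, and the result can trigger the creation of further tuples. We show that the effect of this feedback can be computed in advance.

Let $\TO$ be multi-linear. We first normalise it in two steps. Consider a rule $\beta\to\exists z\,\alpha$ with body variables $\vv x$, of which $\vv y$ occur in $\alpha$ (the quantifier may be absent). We replace it by $\beta\to A(\vv x)$, $A(\vv x)\to F(\vv y)$ and $F(\vv y)\to\exists z\,\alpha$ with fresh $A$ and $F$. On the old predicates, this does not change $\C_\TO(\Af)$ up to equivalence over $\Af$, so we keep the name $\TO$.

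Next, we remove repeated arguments. For an atom $\alpha=P(\vv x)$, let $\alpha^\circ=P_e(\vv y)$, where $P_e$ is a fresh predicate recording which entries of $\vv x$ are equal, and $\vv y$ lists the distinct entries in the order of first occurrence. We use the same notation for facts and structures. Let $\TO^\circ$ consist of all rules obtained from those of $\TO$ by identifying some body variables (possibly none) and then replacing every $\alpha$ by $\alpha^\circ$. The applications of $\TO$ over $\Af$ correspond to those of $\TO^\circ$ over $\Af^\circ$, and so $\C_{\TO^\circ}(\Af^\circ)$ is isomorphic to $\C_\TO(\Af)^\circ$. No atom in $\TO^\circ$ repeats a variable, and every rule of $\TO^\circ$ is
\begin{description}\itemsep=0pt
\item[\rm\emph{internal}:] its head and all its body atoms have the same set of variables; or
\item[\rm a \emph{projection}:] its body is one atom with no operator, and its head has fewer variables and no quantifier; or
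\item[\rm a \emph{creation rule}:] its body is one atom with no operator, and its head contains $z$ and all the body variables.
\end{description}
Call a structure \emph{injective} if none of its facts repeats an object. The rules of $\TO^\circ$ preserve injectivity.

For an atom $\alpha$, write $\alpha^n$ for the fact with the variables of $\alpha$ as objects and timestamp $n$. Let $\alpha$ and $\beta$ be atoms without repeated variables such that all variables of $\beta$ occur in $\alpha$. Put
\begin{equation*}
S(\alpha,\beta)=\{\,n\in\Z\mid\beta^n\text{ is a fact of }\C_{\TO^\circ}(\{\alpha^0\})\,\},
\end{equation*}
and call $\Diamond^{S(\alpha,\beta)}\alpha\to\beta$ a \emph{shortcut}. By universality, every shortcut holds in all models of $\TO^\circ$. Let $\Lambda$ be the set of all shortcuts and creation rules; it is finite up to renaming of variables.

\begin{lemma}\label{chains}
Let $\Bf$ be injective and $\delta$ a fact of $\C_{\TO^\circ}(\Bf)$ whose youngest null is $d$. Then $\delta$ is obtained from $\gamma_d$ by a shortcut. Consequently, the derivation of $\delta$ contains a \emph{chain} of facts that starts with a null-free fact and ends with $\delta$, in which each member is obtained from the preceding one by a rule of $\Lambda$ and contains all objects of $\Bf$ occurring in $\delta$.
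\end{lemma}
\begin{proof}
First, we show that if a set $B$ of objects occurs in one fact and has $d$ as its youngest null, then $B$ occurs in $\gamma_d$. We use induction on the derivation of that fact. If the fact is $\gamma_e$ with $e\in B$, then $e=d$. Otherwise, $B$ occurs in a premise, by multi-linearity. Thus, all objects of $\delta$ occur in $\gamma_d$.

Second, a fact containing $d$ is either $\gamma_d$ or is obtained from premises that \emph{all} contain $d$, again by multi-linearity. So $\delta$ is derivable from $\gamma_d$ alone. As $\gamma_d$ repeats no object, $\delta$ is obtained from it by a shortcut.

The premise of $\gamma_d$ contains all objects of $\gamma_d$ except $d$, and its nulls are older than $d$. If it has any, we repeat the argument. After finitely many steps, we reach a null-free fact.\qed
\end{proof}

\begin{lemma}\label{periodic}
The sets $S(\alpha,\beta)$ are effectively periodic. They are plain if $\TO$ uses no operators other than $\Diamond_F,\Diamond_P$, and also if $\TO$ is linear and uses no operators other than $\Diamond_F,\Diamond_P,\Box_F,\Box_P$.
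\end{lemma}
\begin{proof}
We use downward induction on the arity $k$ of $\beta$. Let $U$ be the set of variables of $\beta$. Call an atom or fact a \emph{$U$-atom} or \emph{$U$-fact} if its set of arguments is $U$, and \emph{large} if this set properly contains $U$. For a large atom $\alpha'$ and a $U$-atom $\beta'$, let $T(\alpha',\beta')$ be the set of those $n$ for which $(\beta')^n$ is obtained from $(\alpha')^0$ by a sequence of rules of $\Lambda$ with large conclusions, followed by one projection. Up to renaming of the variables outside $U$, there are finitely many large atoms, and the shift sets of the shortcuts between them are periodic by the induction hypothesis. Hence $T(\alpha',\beta')$, being a set of sums along paths, is effectively periodic.

Treat the $U$-atoms as predicates of arity $0$. Let $\Pi$ be the program consisting of the instances of internal rules on $U$-atoms and of the rules
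\begin{equation*}
\Diamond^{T(\alpha',\beta')}\beta''\to\beta',\qquad\text{for $U$-atoms $\beta',\beta''$ and each instance $\beta''\to\exists z\,\alpha'$ of a creation rule.}
\end{equation*}
As input, take $\alpha^0$ if $\alpha$ is a $U$-atom, and the sets $T(\alpha,\beta')$ if $\alpha$ is large. We claim that the $\Pi$-closure of this input consists of exactly the $U$-facts of $\C_{\TO^\circ}(\{\alpha^0\})$.

Every member of the closure is such a fact, since the input and the rules of $\Pi$ follow from $\alpha^0$ and $\TO^\circ$. For the converse, we use induction on derivations. The cases of $\alpha^0$ and of internal rules are clear. Suppose a $U$-fact is obtained by a projection from a large fact $\delta$. Take the chain for $\delta$ given by Lemma~\ref{chains}, or just $\delta$ if it is null-free. All its members contain $U$. If all of them are large, then the first is obtained from $\alpha^0$ by a shortcut, and so our $U$-fact is in the input. Otherwise, consider the last $U$-fact in the chain. It is in the closure by the induction hypothesis. It is followed by a large fact, and so by an application of a creation rule. Therefore, one of the displayed rules applies. This proves the claim. By Lemma~\ref{closure}, $S(\alpha,\beta)$ is $\MSO$-definable from $0$, and so effectively periodic.

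Suppose only $\Diamond_F,\Diamond_P$ are used. Then applying any strictly increasing map $f\colon\Z\to\Z$ with $f(0)=0$ to all timestamps turns a derivation from $\alpha^0$ into another such derivation. For $0<n<n'$, there is such an $f$ with $f(n)=n'$. So the positive part of $S(\alpha,\beta)$ is a ray, and by symmetry so is the negative part.

Finally, let $\TO$ be linear without $\nxt$, and let $n\in S(\alpha,\beta)$. Follow the derivation of $\beta^n$ backwards through rules with no operator. If we reach $\alpha^0$, then $n=0$. Otherwise, we reach a rule whose body is a $\Diamond$- or $\Box$-atom, which holds for the same objects on a ray containing $n$. This application and the subsequent ones can be repeated at every moment of the ray. They may create different nulls, but $\beta$ contains none. So the ray is contained in $S(\alpha,\beta)$, which is therefore plain.\qed
\end{proof}

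\begin{theorem}\label{ml}
Every multi-linear set $\TO$ of rules is $\MSO$-eliminable. If it is linear, then it is also $\FOE$-eliminable. In the two plain cases of Lemma~\ref{periodic}, it is $\lang$-eliminable for all three logics $\lang$.
\end{theorem}
\begin{proof}
Let $r$ bound the arities in $\TO^\circ$. Consider the sequence of rule sets
\begin{equation}\label{sequence}
\mathcal I,\quad\mathcal P_r,\ \mathcal B_r,\quad\mathcal P_{r-1},\ \mathcal B_{r-1},\quad\dots,\quad\mathcal P_0,\ \mathcal B_0,\quad\Lambda,\quad\mathcal E.
\end{equation}
Here, $\mathcal I$ and $\mathcal E$ consist of the rules $\alpha\to\alpha^\circ$ and $\alpha^\circ\to\alpha$, respectively, for all atoms $\alpha$ over the predicates of $\TO$. The set $\mathcal P_k$ consists of the shortcuts with a head of arity $k$ and a body of larger arity. The set $\mathcal B_k$ consists of the internal rules and the shortcuts in which all atoms have arity $k$. The rules in $\mathcal P_k$ and $\Lambda$ have no joined variables, and those in $\mathcal I$, $\mathcal E$ and $\mathcal B_k$ keep all their variables in the head. So each set in~\eqref{sequence} is sticky, with none or all of the positions declared sticky. All these sets are linear if $\TO$ is, and all their shift sets are plain in the two plain cases.

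Let $\Af$ be a structure with no facts about the fresh predicates. Let $\mathfrak D$ be obtained from $\Af$ by taking canonical models for the sets in~\eqref{sequence} one after another. We show that, on the predicates other than the $P_e$, the structures $\mathfrak D$ and $\C_\TO(\Af)$ are equivalent over $\Af$. The theorem then follows: apply Theorem~\ref{sticky} to the sets in~\eqref{sequence} from right to left, and replace the atoms with fresh predicates in the result by falsehood.

Expand $\C_\TO(\Af)$ by defining each $\alpha^\circ$ as $\alpha$. This gives a model of $\mathcal I$, $\mathcal E$ and $\TO^\circ$, and so of all the sets in~\eqref{sequence}. By universality, $\mathfrak D$ maps homomorphically into it.

For the other direction, in view of $\mathcal E$, it suffices to map $\C^\circ=\C_{\TO^\circ}(\Af^\circ)$ into the structure obtained after $\Lambda$. We first show, by induction on derivations, that every null-free fact $\delta$ of $\C^\circ$ of arity $k$ is present after $\mathcal B_k$. The facts of $\Af^\circ$ are added by $\mathcal I$. If $\delta$ is obtained by an internal rule, then its premises are null-free and of arity $k$, and the rule is in $\mathcal B_k$. Suppose $\delta$ is obtained by a projection. By Lemma~\ref{chains}, its derivation contains an earlier null-free fact $\varepsilon$ that contains all objects of $\delta$ and from which $\delta$ follows by rules of $\Lambda$ and this projection. So $\delta$ is obtained from $\varepsilon$ by a single shortcut. If $\varepsilon$ has arity greater than $k$, then it is present before $\mathcal P_k$, which contains the shortcut. Otherwise, it is present after $\mathcal B_k$, and the shortcut is in $\mathcal B_k$.

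We now define the images of the nulls $d$ in the order of creation, so that $\gamma_d$ is preserved. The premise of $\gamma_d$ is either null-free or, by Lemma~\ref{chains}, obtained by a shortcut from $\gamma_e$ with an older $e$. In both cases, its image is present after $\Lambda$, and the creation rule provides an image for $d$. Every other fact with a null is obtained from a creation fact by a shortcut, and so is preserved as well.\qed
\end{proof}

Theorems~\ref{sticky} and~\ref{ml} together give Theorem~B.

\section{Rewritings for Stratified Ontologies}\label{sec:main}

The next theorem contains the upper bounds of Theorem~A. It also allows queries with stronger connectives.

\begin{theorem}\label{main}
Let $\TO$ be a stratified ontology whose strata are all $\lang$-eliminable, and let $\varphi$ be an $\lang$-query. Then one can compute a rewriting of $(\TO,\varphi)$ in the target language of $\lang$.
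\end{theorem}
\begin{proof}
Let $\TO_1,\dots,\TO_m$ be the strata, and let $\mathfrak D=\C_{\TO_m}(\cdots\C_{\TO_1}(\A)\cdots)$. A stratum does not change the predicates in the bodies of earlier strata, so $\mathfrak D$ is a model of all the rules. By universality, it maps homomorphically into every model of the rules containing $\A$.

Let $\varphi'$ be the disjunction of $\varphi$ and the Boolean $\FO$-queries saying that the body of a constraint is true for some objects at some moment. If one of these Boolean queries holds in $\mathfrak D$, then $\TO$ has no model containing $\A$, and all tuples are certain answers. Otherwise, $\mathfrak D$ is such a model, and the certain answers are the tuples satisfying $\varphi$ in $\mathfrak D$. In both cases, they are the tuples satisfying $\varphi'$ in $\mathfrak D$. We eliminate $\TO_m,\dots,\TO_1$ from $\varphi'$ in this order, and apply Lemma~\ref{active}.\qed
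\end{proof}

The lower bounds in Table~\ref{table} are already attained by small arities. The linear rules $\nxt_PA(x)\to B(x)$ and $\nxt_PB(x)\to A(x)$ define distances of even length, which is not possible in $\FO$. The rules $\nxt_PB_q(x)\land A_e(x)\to B_{q'}(x)$, for the transitions $q\to_e q'$ of a finite automaton, are both sticky and multi-linear. For a suitable automaton, they give an \NCo-hard atomic OMQ, which cannot be $\FOE$-rewritable. Both examples are from~\cite{AIJ21}.

For multi-linear rules without $\nxt$, one can simulate $\nxt_P$ using nulls, as observed for \DL{} in~\cite{JAIR22}. Take
\begin{equation*}
B(x)\to\exists z\,R(x,z),\quad\Diamond_FR(x,z)\to E(x,z),\quad\Box_PE(x,z)\to E'(x,z),\quad\Box_PE'(x,z)\land\Diamond_PR(x,z)\to B'(x).
\end{equation*}
For a null created at $n$, the predicate $E$ holds on $(-\infty,n)$ and $E'$ on $(-\infty,n]$. So the last body holds at $n+1$ only, and $B'$ acts as $\nxt_PB$. This completes the proof of Theorem~A.

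The next example shows that stratification cannot be dropped, and that rewritability does not carry over from the atemporal case in general.

\begin{example}\em
Consider the rules
\begin{equation*}
\nm{Go}\land\nm{Start}(x)\to\nm{On}(x),\qquad\Diamond_P\nm{On}(x)\land\nm{End}(x)\to\nm{Go}.
\end{equation*}
The first is sticky and the second multi-linear. Each head contains either all or none of the body variables, so both rules are domain-restricted; without $\Diamond_P$, they make all CQs FO-rewritable~\cite{BLMS11}. Now take a directed graph on $\{0,\dots,m\}$ in which $i<j$ for every edge $e=(i,j)$. Let $\A$ consist of $\nm{Go}(0)$ and the facts $\nm{Start}(e,i)$ and $\nm{End}(e,j)$ for all such edges. Then $m$ is a certain answer to $\nm{Go}(t)$ iff $m$ is reachable from $0$. So answering this OMQ is \NL-hard, and it is not $\RPR$-rewritable unless $\NCo=\NL$.
\end{example}

\section{Individual OMQs with Sticky Ontologies}\label{sec:single}

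A query is \emph{prenex} if it has no free variables and takes the form $\exists\vv x\,\psi$, where $\psi$ is an $\MSO$-query without object quantifiers. Every Boolean two-sorted UCQ is equivalent to a prenex query. We reduce the classification of such OMQs to that of regular languages. A regular language is in \ACz{} iff it is $\FOE$-definable. It is in \ACC{} if all groups in its syntactic monoid are solvable, and \NCo-complete otherwise. These conditions, as well as $\FO$-definability, are decidable~\cite{BCST92,Straubing94,KRSZ23}.

\begin{theorem}\label{regular}
For every OMQ $\q=(\TO,\exists\vv x\,\psi)$ with sticky rules and a prenex query, one can compute a regular language $L_{\q}$ with the following properties.
\begin{description}\itemsep=0pt
\item[\rm(\emph{i})] The OMQ $\q$ is $\FO$- or $\FOE$-rewritable iff $L_{\q}$ is definable in the same logic.
\item[\rm(\emph{ii})] The language $L_{\q}$ is \ACz-reducible to answering $\q$, and answering $\q$ is \ACz-reducible to a disjunction of polynomially many instances of $L_{\q}$.
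\end{description}
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{main}, we move the constraints into the query, which can be kept prenex. We may assume that $\vv x$ is nonempty and that data instances only use the predicates of $\q$. Let $r\ge2$ bound their arities, let $k=r|\vv x|$, and let $\Delta$ be the alphabet of all sets of $\{1,\dots,k\}$-patterns.

For a data instance $\A$ and $\vv b\in\ind(\A)^k$, let $w(\A,\vv b)\in\Delta^+$ be the word whose $n$th letter, for $n\in\tem(\A)$, consists of the patterns true at $n$ under $i\mapsto b_i$. Conversely, for $w\in\Delta^+$, let $\A_w$ be the data instance whose time points are the positions of $w$, and which has one fact for each pattern in each letter. Its objects are $1,\dots,k$ and a fresh object for each occurrence of $*$. Let $L_{\q}$ be the set of words $w$ such that the certain answer to $\q$ over $\A_w$ is `yes'. We claim that
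\begin{equation}\label{word}
\text{the certain answer to $\q$ over $\A$ is `yes'}\quad\text{iff}\quad w(\A,\vv b)\in L_{\q}\text{ for some }\vv b\in\ind(\A)^k.
\end{equation}
The implication $(\Leftarrow)$ holds because $\A_{w(\A,\vv b)}$ maps homomorphically into $\A$. For $(\Rightarrow)$, suppose $\C_\TO(\A)\models\psi(\vv c)$. Let $V$ consist of $\vv c$ and the sets $J(\gamma_c)$ for the nulls $c$ in $\vv c$. By Lemma~\ref{patterns}~(\emph{i}), $|V|\le k$ and $J(\gamma_d)\subseteq V$ for all nulls $d\in V$. Choose $\vv b$ containing $V_0=V\cap\ind(\A)$, and map each object of $V_0$ to an index at which it occurs in $\vv b$. This is a faithful map into $\C_\TO(\A_{w(\A,\vv b)})$. By Lemma~\ref{extend}, it extends to a faithful map on $V$. The extension preserves all facts over $V$, and so $\psi(\vv c)$.

The structure $\mathfrak S_{\A_w}$ is first-order interpretable in $w$: its time points are the positions, and its objects can be represented by pairs of a position and an element of a fixed finite set. By Theorem~\ref{sticky} and Lemma~\ref{active}, $\q$ has a two-sorted rewriting with quantifiers over sets of time points. The interpretation turns it into an $\MSO$-definition of $L_{\q}$, which is therefore effectively regular. It also turns any $\FO$- or $\FOE$-rewriting into a definition of $L_{\q}$ in the same logic, and gives the first reduction in~(\emph{ii}). Conversely, the letters of $w(\A,\vv b)$ are first-order definable in $\SA$ from $\vv b$. So~\eqref{word} turns a definition of $L_{\q}$ into a rewriting, and gives the second reduction.\qed
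\end{proof}

This proves the positive part of Theorem~C. The remaining part is as follows.

\begin{theorem}
For Boolean OMQs with a sticky ontology and an $\FO$-query, $\FO$- and $\FOE$-rewritability are undecidable.
\end{theorem}
\begin{proof}
Let $\chi$ be a first-order sentence with one binary predicate $E$. By Trakhtenbrot's Theorem~\cite{Libkin04}, it is undecidable whether $\chi$ has a finite model. Define the queries
\begin{equation*}
E^+(t,s)=\exists x\,\bigl(A(x,t)\land B(x,s)\bigr),\qquad E^-(t,s)=\exists x\,\bigl(A'(x,t)\land B'(x,s)\bigr),\qquad\varphi_2=\exists t\,\exists s\,\bigl(E^+(t,s)\land E^-(t,s)\bigr).
\end{equation*}
Put $\chi$ in negation normal form, and replace $E$ by $E^+$ and $\neg E$ by $E^-$. Let $\varphi_1$ say that there is a nonempty finite interval over which the resulting sentence is true and on which $E^+(t,s)\lor E^-(t,s)$ holds for all $t,s$. Then $\varphi_1$ is an $\FO$-query. Some data instance satisfies $\varphi_1$ but not $\varphi_2$ iff $\chi$ has a finite model; to encode a model, use one object for each pair of its elements.

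Let $(\TO,\varphi_0)$ be an \NCo-hard Boolean OMQ over other predicates, given by the automaton rules from Section~\ref{sec:main} and a CQ that checks for an accepting state at a marked point. Take $\q=(\TO,\varphi_2\lor(\varphi_1\land\varphi_0))$. If $\chi$ has no finite model, then $\varphi_2$ is an $\FO$-rewriting of $\q$. Otherwise, adding a fixed encoding of such a model to the data reduces answering $(\TO,\varphi_0)$ to answering $\q$. Then $\q$ is not in \ACz, and so not $\FOE$-rewritable.\qed
\end{proof}

\section{Conclusions and Future Work}

We have shown that linear, multi-linear, sticky and non-recursive rules, and their stratified combinations, remain first-order rewritable when \LTL{} operators are applied to predicates of any arity. This holds for queries that nest object quantifiers and monotone temporal conditions arbitrarily, and it requires no target language beyond those needed for a single timeline. For sticky ontologies and Boolean UCQs, the data complexity and rewritability of each individual OMQ can be determined effectively.

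Several questions are left open. Our rules are Horn, so the Krom and Boolean rewritability results of~\cite{AIJ21} have no counterpart here. Theorem~C does not cover multi-linear rules, where the timeline of one tuple may depend on unboundedly many others; we do not know whether rewritability of individual OMQs is decidable in that case. Finally, we have made no attempt to keep rewritings small, and our bounds are non-elementary in the depth of the query. The succinctness of rewritings and the combined complexity of these OMQs remain to be determined.

\begin{thebibliography}{99}

\bibitem{AIJ21} A.~Artale, R.~Kontchakov, A.~Kovtunova, V.~Ryzhikov, F.~Wolter, M.~Zakharyaschev, First-order rewritability of ontology-mediated queries in linear temporal logic, Artif. Intell. 299 (2021) 103536; arXiv:2004.07221.

\bibitem{JAIR22} A.~Artale, R.~Kontchakov, A.~Kovtunova, V.~Ryzhikov, F.~Wolter, M.~Zakharyaschev, First-order rewritability and complexity of two-dimensional temporal ontology-mediated queries, J. Artif. Intell. Res. 75 (2022); arXiv:2111.06806.

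\bibitem{CGL12} A.~Cal\`{\i}, G.~Gottlob, T.~Lukasiewicz, A general datalog-based framework for tractable query answering over ontologies, J. Web Semant. 14 (2012) 57--83.

\bibitem{CGP12} A.~Cal\`{\i}, G.~Gottlob, A.~Pieris, Towards more expressive ontology languages: The query answering problem, Artif. Intell. 193 (2012) 87--128.

\bibitem{HWZ00} I.~Hodkinson, F.~Wolter, M.~Zakharyaschev, Decidable fragments of first-order temporal logics, Ann. Pure Appl. Logic 106 (2000) 85--134.

\bibitem{LNSW23} M.~Lanzinger, M.~Nissl, E.~Sallinger, P.~A. Wa{\l}\k{e}ga, Temporal datalog with existential quantification, in: Proc. of IJCAI 2023.

\bibitem{BGT25} C.~Bourgaux, A.~Gnatenko, M.~Thomazo, Analysing temporal reasoning in description logics using formal grammars, in: Proc. of ECAI 2025.

\bibitem{BLMS11} J.-F. Baget, M.~Lecl\`ere, M.-L. Mugnier, E.~Salvat, On rules with existential variables: Walking the decidability line, Artif. Intell. 175 (2011) 1620--1654.

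\bibitem{TQL} A.~Artale, R.~Kontchakov, F.~Wolter, M.~Zakharyaschev, Temporal description logic for ontology-based data access, in: Proc. of IJCAI 2013.

\bibitem{BLT15} S.~Borgwardt, M.~Lippmann, V.~Thost, Temporalizing rewritable query languages over knowledge bases, J. Web Semant. 33 (2015) 50--70.

\bibitem{CI88} J.~Chomicki, T.~Imieli\'nski, Temporal deductive databases and infinite objects, in: Proc. of PODS 1988.

\bibitem{UKE22} J.~Urbani, M.~Kr\"otzsch, T.~Eiter, Chasing streams with existential rules, in: Proc. of KR 2022.

\bibitem{KRSZ23} A.~Kurucz, V.~Ryzhikov, Y.~Savateev, M.~Zakharyaschev, Deciding FO-rewritability of regular languages and ontology-mediated queries in linear temporal logic, J. Artif. Intell. Res. 76 (2023); arXiv:2207.06210.

\bibitem{AGRZ25} A.~Artale, A.~Gnatenko, V.~Ryzhikov, M.~Zakharyaschev, On deciding the data complexity of answering linear monadic datalog queries with LTL operators, in: Proc. of ICDT 2025.

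\bibitem{GM17} T.~Gogacz, J.~Marcinkowski, Converging to the chase---a tool for finite controllability, J. Comput. Syst. Sci. 83 (2017) 180--206.

\bibitem{Kup21} D.~Kuperberg, Positive first-order logic on words, in: Proc. of LICS 2021.

\bibitem{ES69} S.~Eilenberg, M.-P. Sch\"utzenberger, Rational sets in commutative monoids, J. Algebra 13 (1969) 173--191.

\bibitem{Buchi62} J.~R. B\"uchi, On a decision method in restricted second order arithmetic, in: Logic, Methodology and Philosophy of Science, Stanford University Press, 1962, pp. 1--11.

\bibitem{CL90} K.~J. Compton, C.~Laflamme, An algebra and a logic for NC$^1$, Inf. Comput. 87 (1990) 240--262.

\bibitem{Shelah75} S.~Shelah, The monadic theory of order, Ann. of Math. 102 (1975) 379--419.

\bibitem{Libkin04} L.~Libkin, Elements of Finite Model Theory, Springer, 2004.

\bibitem{BCST92} D.~A.~M. Barrington, K.~J. Compton, H.~Straubing, D.~Th\'erien, Regular languages in NC$^1$, J. Comput. Syst. Sci. 44 (1992) 478--499.

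\bibitem{Straubing94} H.~Straubing, Finite Automata, Formal Logic, and Circuit Complexity, Birkh\"auser, 1994.

\end{thebibliography}

\end{document}
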